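# $W$-entropy formulas, scalar curvature and the converse of the monotonicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li and X.-D. Li conjectured that monotonicity of the $W$-entropy along the heat equation implies non-negative Ricci curvature. We show that the local curvature condition it detects is non-negative *scalar* curvature. Monotonicity in the sharp dimension implies $R\ge0$. Conversely, every germ of a metric with $R>0$ extends to a metric on the sphere for which the $W$-entropy is non-decreasing and the entropy power is concave, for all solutions and all times. Thus the heat equation part of the conjecture holds on closed surfaces in the sharp dimension and fails in every dimension $n\ge3$. By contrast, for every $c>0$, the $W$-entropy inequalities along the variational Langevin deformation characterize $\mathrm{RCD}(0,N)$ among compact $\mathrm{RCD}(K,\infty)$ spaces.

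## 1 Introduction

Perelman's entropy formula for the Ricci flow [P] has a counterpart on a fixed manifold, found by Ni [N], which gives a monotone quantity when $\mathrm{Ric}\ge0$. In optimal transport, convexity of the entropy along Wasserstein geodesics is equivalent to this curvature condition [RS], and the equivalence underlies the theory of Lott–Villani [LV] and Sturm [S]. Li and Li [LL1] joined the two settings by their Langevin deformation and asked whether the $W$-entropy also characterizes the curvature.

We first fix notation. Let $(M,g)$ be a closed connected $n$-dimensional manifold with scalar curvature $R$ and volume measure $dv$. For a smooth positive probability density $u$, put $\ell=\log u$ and
$$
\mathrm{Ent}=\int \ell u\,dv,\qquad I=\int|\nabla\ell|^2u\,dv,\qquad J=\int\big(|\mathrm{Hess}\,\ell|^2+\mathrm{Ric}(\nabla\ell,\nabla\ell)\big)u\,dv.
$$
A *solution* will mean a solution of $\partial_tu=\Delta u$, $t>0$, starting from any probability measure. Its $W$-entropy and entropy power are
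$$
W_m=\frac d{dt}(tH_m),\qquad H_m=\mathrm{Ent}+\frac m2\log(4\pi et),\qquad \mathcal N=e^{-2\mathrm{Ent}/n}.
$$
If $\mathrm{Ric}\ge0$, then $W_m$ is non-decreasing for $m\ge n$ [N], and $\mathcal N$ is concave [C, V, LL2]. The second property implies the first, by (5) below.

The conjecture in [LL1, Section 1] predicts that monotonicity of $W_m$ along the heat equation forces $CD(0,m)$. For the volume measure, this means $\mathrm{Ric}\ge0$. The hypothesis is strongest when $m=n$.

Our first result rewrites Ni's formula so that its leading curvature term is the scalar curvature.

**Theorem 1.1.** *For every solution,*
$$
\frac{dW_n}{dt}=2t\int\Big|\mathrm{Hess}\,\ell+\frac g{2t}-\frac{\mathrm{Ric}}2\Big|^2u\,dv+\int\Big(R+t\Delta R-\frac t2|\mathrm{Ric}|^2\Big)u\,dv.
$$

It leads to an entropy characterization of lower bounds for $R$, uniform over all initial data.

**Theorem 1.2.** *We have*
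$$
\liminf_{t\to0}\ \inf_{\text{solutions}}\frac{dW_n}{dt}(t)=\min_MR,\qquad 
\lim_{L\to\infty}\ \inf_{I(u)\ge L}\frac{J-I^2/n}{I}=\frac1n\min_MR.
$$
*In particular, if $W_n$ is non-decreasing on a fixed interval $(0,t_0)$ for all solutions, then $R\ge0$. If $R>0$, such an interval exists.*

These statements concern small scales, and Ricci curvature might still be visible at larger ones. The next theorem holds at all scales and makes no assumption on the Ricci curvature of $g$.

**Theorem 1.3.** *Suppose $\mathrm{Ric}_{g_0}\ge Kg_0$. There are $C,\delta_0>0$, depending only on $g_0$, with the following property. If a smooth metric $g$ satisfies*
$$
\delta:=\|g-g_0\|_{C^1}+\|R_g-R_{g_0}\|_{C^0}\le\delta_0,
$$
*then every smooth positive probability density on $(M,g)$ satisfies*
$$
J\ge \frac{I^2}n+(K-C\delta)I. \tag{1}
$$

We deduce the main result. Positive scalar curvature leaves no further local obstruction to monotonicity.

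**Theorem 1.4.** *Let $x$ be a point of any $n$-dimensional Riemannian manifold, with $R(x)>0$. Then a neighbourhood of $x$ is isometric to an open subset of a Riemannian sphere $(S^n,g)$ on which, for every solution, $\mathcal N$ is concave and every $W_m$, $m\ge n$, is non-decreasing on $(0,\infty)$.*

**Corollary 1.5.**

1. *On a closed surface, $W_2$ is non-decreasing for all solutions if and only if $\mathrm{Ric}\ge0$.*
2. *For all $m\ge n\ge3$, the heat equation part of the Li–Li conjecture is false.*
3. *Every closed manifold of dimension $n\ge3$ admitting positive Ricci curvature has a $C^1$ metric for which $\mathcal N$ is concave and $W_n$ is non-decreasing for all solutions, but $CD(K,\infty)$ fails for every $K\in\mathbb R$.*
4. *For every closed connected Riemannian manifold $B$ and all large $k$, the entropy $W_n$ of $B\times S^k$, where $n=\dim B+k$, is non-decreasing for all solutions. Hence every finitely presented fundamental group occurs.*

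The loss of Ricci curvature is particular to the endpoint $c=0$ of the Langevin deformation. To see this on metric measure spaces, we use the sign of the first version of [LL1]:
$$
\partial_t\rho+\mathrm{div}(\rho\nabla\phi)=0,\qquad c^2\Big(\partial_t\phi+\frac12|\nabla\phi|^2\Big)=-\phi+\log\rho+1.
$$
These are the Euler–Lagrange equations of
$$
\mathcal A(\mu)=\int_0^Te^{t/c^2}\Big(\frac{c^2}2|\dot\mu_t|^2+\mathrm{Ent}(\mu_t)\Big)dt,
$$
where $|\dot\mu_t|$ is the Wasserstein speed. We call a minimizer with prescribed endpoints of finite entropy a *variational Langevin deformation*.

**Theorem 1.6.** *Let $(X,d,\mathfrak m)$ be a compact $\mathrm{RCD}(K,\infty)$ space for some $K\in\mathbb R$, with $\mathfrak m$ a fully supported probability measure. Fix $c>0$ and $1<N<\infty$. For every $T>0$ and all endpoints of finite entropy, the variational Langevin deformation exists and is unique. The following are equivalent.*

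*(i) $X$ satisfies $\mathrm{RCD}(0,N)$.*

*(ii) Along every such deformation, $S(t)=\mathrm{Ent}(\mu_t)$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T)$, the Fisher information $I(\mu_t)$ is locally integrable there, and for every continuous function $\alpha$,*
$$
S''+(2\alpha+c^{-2})S'-c^{-2}I+N\alpha^2\ge0 \tag{2}
$$
*in the sense of distributions.*

Inequality (2) is the $W$-entropy inequality of [LL1] for this sign, with a free reference rate $\alpha$. The corresponding freedom for the heat equation is to shift the origin of time, and gives exactly the concavity of $\mathcal N$. By Theorem 1.4, even this stronger hypothesis does not imply $\mathrm{Ric}\ge0$.

Let us describe related work.

- Integrated $\Gamma_2$ criteria go back to Bakry and Émery [BE]. Without the dimension term, an example of Helffer shows that they differ from pointwise criteria; see [A]. The difficulty in (1) is that the coefficient $1/n$ leaves no room for an error of size $\delta I^2$.
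- The cancellation that overcomes this comes from Freud's superpotential for the Einstein tensor [F].
- Heat kernel methods have recently been applied to scalar curvature by Ge [G].
- Kuwada and Li [KL] proved monotonicity along the heat flow on $\mathrm{RCD}(0,N)$ spaces.
- After time reversal, $\mathcal A$ is the weighted energy-dissipation functional studied in [RSSS].

Section 2 collects the dissipation formulas. Theorems 1.1 and 1.2 are proved in Section 3, Theorems 1.3 and 1.4 and the corollary in Section 4, and Theorem 1.6 in Section 5. Section 6 states what remains open.

## 2 Entropy dissipation formulas along the heat equation

Along a solution, Bochner's formula gives $\mathrm{Ent}'=-I$ and $I'=-2J$. Hence
$$
W_m'=2tJ-2I+\frac m{2t},\qquad \mathcal N''=-\frac4n\Big(J-\frac{I^2}n\Big)\mathcal N. \tag{3}
$$
For $\lambda\in\mathbb R$ put $A_\lambda=\mathrm{Hess}\,\ell+\lambda g$. Since $\int(\Delta\ell)u\,dv=-I$,
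$$
D_\lambda:=\int\big(|A_\lambda|^2+\mathrm{Ric}(\nabla\ell,\nabla\ell)\big)u\,dv=J-2\lambda I+n\lambda^2. \tag{4}
$$
Thus $W_n'=2tD_{1/(2t)}$ and $\min_\lambda D_\lambda=D_{I/n}=J-I^2/n$. Finally, the definitions alone give
$$
W_m'=-\frac{nt}2\frac{\mathcal N''}{\mathcal N}+\frac{2t}n\Big(\mathrm{Ent}'+\frac n{2t}\Big)^2+\frac{m-n}{2t}. \tag{5}
$$

## 3 The $W$-entropy formula and scalar curvature

### 3.1 Proof of Theorem 1.1

*Proof.* Use $u\nabla\ell=\nabla u$ and $\mathrm{div}\,\mathrm{Ric}=\frac12dR$. Two integrations by parts yield
$$
\int\mathrm{Ric}(\nabla\ell,\nabla\ell)u\,dv=\int\Big(\frac12\Delta R-\langle\mathrm{Ric},A_\lambda\rangle+\lambda R\Big)u\,dv.
$$
Completing the square in (4), we get
$$
D_\lambda=\int\Big(\Big|A_\lambda-\frac{\mathrm{Ric}}2\Big|^2+\lambda R+\frac12\Delta R-\frac14|\mathrm{Ric}|^2\Big)u\,dv. \tag{6}
$$
Now take $\lambda=1/(2t)$. ∎

### 3.2 Proof of Theorem 1.2

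*Proof.* By (6), $D_\lambda\ge\lambda\min R-C$ for $\lambda\ge0$, with $C$ independent of $u$. The choices $\lambda=1/(2t)$ and $\lambda=I/n$ give the two lower bounds.

Fix a minimum point $x$ of $R$. In normal coordinates at $x$, the Minakshisundaram–Pleijel expansion reads
$$
p_t(x,y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}\Big(1+\frac{\mathrm{Ric}_x(y,y)}{12}+\frac{tR(x)}6+O(|y|^3+t|y|+t^2)\Big).
$$
Also $dv=(1-\frac16\mathrm{Ric}_x(y,y)+O(|y|^3))dy$, and $p_t$ is exponentially small away from $x$. Computing Gaussian moments, the means of $\mathrm{Ric}_x(y,y)$ and $|y|^2$ under $p_t\,dv$ are
$$
2tR(x)+o(t)\qquad\text{and}\qquad 2nt-\tfrac23t^2R(x)+o(t^2).
$$
Therefore, for this solution,
$$
H_n(t)=\tfrac12tR(x)+o(t). \tag{7}
$$
Suppose that $W_n'\ge\kappa$ on some interval $(0,t_0)$. Then $tH_n-\kappa t^2/2$ is convex and $O(t^2)$, hence non-negative. By (7), $\kappa\le R(x)$. This proves the first equality.

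For the second, choose a smooth function $\psi$ equal to $d(x,\cdot)^2$ near $x$ and positive elsewhere. Let $u$ be the probability density proportional to $e^{-\lambda\psi/2}$, and let $\lambda\to\infty$. Since $\mathrm{Hess}\,\psi=2g+O(d(x,\cdot)^2)$, we have $\int|A_\lambda|^2u\,dv=O(1)$. Taking the trace gives $I=n\lambda+O(1)$. By (6),
$$
J-I^2/n\le D_\lambda=\lambda R(x)+o(\lambda),
$$
which is the required upper bound. ∎

## 4 Monotonicity without a lower Ricci bound

We use orthonormal frames, sum over repeated indices, and write $\ell_i$ and $\ell_{ij}$ for covariant derivatives.

### 4.1 A cancellation lemma

**Lemma 4.1.** *Let $T$ be a smooth tensor with $T_{kji}=-T_{jki}$, and set $E_{ji}=\nabla_kT_{kji}$. Then, for every $\lambda$,*
$$
\int E(\nabla\ell,\nabla\ell)u\,dv=-\int T_{kji}\,\ell_j\,(A_\lambda)_{ki}\,u\,dv+\lambda\int(\mathrm{tr}\,E)u\,dv.
$$

*Proof.* The left side equals
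$$
-\int T_{kji}\big(\ell_{kj}\ell_i+\ell_j\ell_{ki}+\ell_k\ell_j\ell_i\big)u\,dv.
$$
The first and third terms vanish by skew-symmetry. Substitute $\ell_{ki}=(A_\lambda)_{ki}-\lambda\delta_{ki}$ in the second, and observe that
$$
\int T_{kjk}\nabla_ju\,dv=\int(\nabla_jT_{jkk})u\,dv=\int(\mathrm{tr}\,E)u\,dv.\qquad∎
$$

### 4.2 Proof of Theorem 1.3

*Proof.* Let $\nabla$ and $\nabla^0$ be the Levi-Civita connections of $g$ and $g_0$. All contractions and integrals refer to $g$.

Let $b$ be the positive $g$-symmetric endomorphism with $g_0(X,Y)=g(bX,bY)$. The connection $\nabla'=b\nabla^0b^{-1}$ preserves $g$, and its curvature is $b\,\mathrm{Rm}_{g_0}(X,Y)\,b^{-1}$. Write
$$
\nabla'=\nabla+\omega,\qquad \omega_{ikj}=g(e_k,\omega(e_i)e_j),\qquad\theta_j=\omega_{kkj}.
$$
Then $\omega_{ikj}=-\omega_{ijk}$ and $|\omega|\le C\delta$. Contract the identity
$$
b\,\mathrm{Rm}_{g_0}(X,Y)b^{-1}=\mathrm{Rm}_g(X,Y)+(\nabla_X\omega)(Y)-(\nabla_Y\omega)(X)+[\omega(X),\omega(Y)].
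$$
This gives
$$
\mathrm{Ric}_{ij}=P_{ij}-\nabla_k\omega_{ikj}+\nabla_i\theta_j,\qquad |P-\mathrm{Ric}_{g_0}|\le C\delta. \tag{8}
$$

Put $\varphi=\mathrm{div}\,\theta$. Since $\omega_{iki}=-\theta_k$, the trace of (8) is $R_g=\mathrm{tr}\,P+2\varphi$. The hypothesis on the scalar curvature therefore gives $|\varphi|\le C\delta$.

Now define
$$
T_{kji}=-\omega_{ikj}+\theta_j\delta_{ki}-\theta_k\delta_{ji}.
$$
This tensor is skew in $k,j$, and $|T|\le C\delta$. With $E$ as in Lemma 4.1, equation (8) becomes
$$
\mathrm{Ric}_{ij}=P_{ij}+\varphi\delta_{ij}+E_{ji},\qquad \mathrm{tr}\,E=(2-n)\varphi.
$$
Take $\lambda=I/n$ and put $a^2=\int|A_\lambda|^2u\,dv$, $a\ge0$. By (4), Lemma 4.1 and the Cauchy–Schwarz inequality,
$$
J-\frac{I^2}n\ge a^2-C\delta\,a\sqrt I+(K-C\delta)I.
$$
The first two terms have sum at least $-C^2\delta^2I/4$. This proves (1). ∎

### 4.3 Proof of Theorem 1.4

We use the familiar logarithmic cut-off; compare the local flexibility lemma of Bär and Hanke [BH].

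**Lemma 4.2.** *Let $p\in(M,g_0)$, and let $(g_1,x)$ be a germ of a metric of the same dimension with $R_{g_1}(x)=R_{g_0}(p)$. For each $\delta>0$ there is a smooth metric $g$ on $M$, isometric near $p$ to $g_1$ near $x$, such that*
$$
\|g-g_0\|_{C^1}+\|R_g-R_{g_0}\|_{C^0}<\delta.
$$

*Proof.* Identify the two neighbourhoods through normal coordinates $y$, and put $r=|y|$. Then $h=g_1-g_0$ satisfies $h=O(r^2)$ and $\partial h=O(r)$.

Given $\varepsilon>0$, choose $0\le\chi\le1$ supported in $\{r<\varepsilon\}$, equal to $1$ near $0$, and satisfying $r|\partial\chi|+r^2|\partial^2\chi|\le\varepsilon$. A slowly varying function of $\log r$ will do.

Let $g=g_0+\chi h$. On $\{r<\varepsilon\}$ we have $g_{ij}=\delta_{ij}+O(r^2)$, $\partial g=O(r)$ and
$$
\partial^2g=(1-\chi)\,\partial^2g_0(0)+\chi\,\partial^2g_1(0)+O(\varepsilon).
$$
Scalar curvature is linear in the second derivatives, up to terms quadratic in the first derivatives. Hence
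$$
R_g=(1-\chi)R_{g_0}(p)+\chi R_{g_1}(x)+O(\varepsilon)=R_{g_0}+O(\varepsilon).
$$
Also $\|g-g_0\|_{C^1}=O(\varepsilon)$. ∎

To prove Theorem 1.4, let $g_0$ be the round metric on $S^n$ with scalar curvature $R(x)$. Apply Lemma 4.2 with $\delta$ small. Theorem 1.3, with $K=R(x)/n>0$, gives $J\ge I^2/n$ for all densities. The conclusion follows from (3) and (5). ∎

### 4.4 Proof of Corollary 1.5

*Proof.* **Parts 1 and 2.** On a surface $\mathrm{Ric}=Rg/2$, so part 1 follows from Theorem 1.2 and (4).

For $n\ge3$, every symmetric two-tensor at a point is the Ricci tensor of a germ of a metric. We may thus prescribe positive scalar curvature together with an arbitrarily negative Ricci eigenvalue. Theorem 1.4 gives part 2.

**Part 3.** Start with $\mathrm{Ric}_{g_0}>0$. Using Lemma 4.2 repeatedly, construct smooth metrics $g_j$ having a Ricci eigenvalue less than $-j$. Choose the increments so small that every $g_j$ satisfies the hypothesis of Theorem 1.3, with $K-C\delta>0$.

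By [RS], $g_j$ fails $CD(-j,\infty)$. This condition is closed under measured Gromov–Hausdorff convergence [LV, S], so it fails throughout some $C^0$ neighbourhood of $g_j$. Take all later increments small enough that the sequence converges in $C^1$ to a metric $g_\infty$ lying in each of these neighbourhoods. Then $g_\infty$ fails $CD(K,\infty)$ for every $K$.

The Dirichlet forms of $g_j$ are uniformly elliptic, and their coefficients converge uniformly. By the Nash–Aronson estimates [Ar] and uniqueness of weak solutions, the heat kernels converge locally uniformly on $(0,\infty)\times M\times M$ to the positive heat kernel of $g_\infty$. Hence the entropies of solutions with a given initial measure converge, and concavity of $\mathcal N$ passes to the limit. The limiting entropy is smooth in $t$, so (5) applies.

**Part 4.** Give $S^k$ radius one, and write $I=I_B+I_S$ according to the two factors. There is a constant $C$, depending only on $B$, such that
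$$
I_B\le C\min(t^{-1},t^{-2}).
$$
Indeed, each slice $u(t,\cdot,z)$ is the heat semigroup of $B$ at time $t$ applied to a positive measure. For $t\le1$, integrate the Li–Yau inequality [LY] over $B$. For $t\ge1$, use the exponential convergence in $C^1$ of the heat kernel of $B$ to a positive constant.

Let $\mathrm{Ric}_B\ge-\kappa$ with $\kappa\ge0$. Keeping only the trace of the spherical block of $A_{1/(2t)}$ in (4), we obtain
$$
\frac{W_n'}{2t}\ge\frac1k\Big(\frac k{2t}-I_S\Big)^2+(k-1)I_S-\kappa I_B
\ge\min\Big(\frac k{16t^2},\frac{k(k-1)}{4t}\Big)-\kappa I_B.
$$
The last step distinguishes $I_S\le k/(4t)$ from $I_S>k/(4t)$. For large $k$, the right side is non-negative for every $t>0$. ∎

## 5 Langevin deformation of flows on metric measure spaces

Let $d_W$ be the $L^2$-Wasserstein distance, $P_s$ the heat flow, and $U=e^{-\mathrm{Ent}/N}$. Here $\mathrm{Ent}\ge0$. We use the following facts about $\mathrm{RCD}(K,\infty)$ spaces.

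**(a)** [AGS] The functionals $\mathrm{Ent}$ and $I$ are lower semicontinuous, and $\sqrt I$ is a strong upper gradient of $\mathrm{Ent}$. For $\mu$ of finite entropy,
$$
\mathrm{Ent}(P_s\mu)=\mathrm{Ent}(\mu)-\int_0^sI(P_r\mu)\,dr.
$$

**(b)** [EKS] The condition $\mathrm{RCD}(0,N)$ holds if and only if any two measures of finite entropy are joined by a geodesic with $U(\mu_r)\ge(1-r)U(\mu_0)+rU(\mu_1)$. In that case, for $\nu$ of finite entropy and almost every $s>0$,
$$
\frac d{ds}\frac12d_W^2(P_s\mu,\nu)\le N\Big(1-\frac{U(\nu)}{U(P_s\mu)}\Big).
$$

### 5.1 Existence and approximation

The endpoints are joined by a geodesic of bounded entropy, so $\inf\mathcal A<\infty$. The Arzelà–Ascoli theorem and lower semicontinuity give a minimizer $\mu$. Under linear interpolation of measures, $d_W^2$ is jointly convex and $\mathrm{Ent}$ is strictly convex. Hence $\mu$ is unique.

Let $\tau=T/q$ and $t_k=k\tau$. With the same endpoints, let $(\nu_k)_{k=0}^q$ minimize
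$$
\mathcal A_\tau=\frac{c^2}{2\tau}\sum_{k=0}^{q-1}e^{(t_k+\tau/2)/c^2}d_W^2(\nu_k,\nu_{k+1})+\tau\sum_{k=1}^{q-1}e^{t_k/c^2}\mathrm{Ent}(\nu_k).
$$

**Lemma 5.1.** *As $\tau\to0$, the piecewise geodesic interpolations of $(\nu_k)$ converge uniformly to $\mu$. The entropy term of $\mathcal A_\tau$ converges to that of $\mathcal A(\mu)$.*

*Proof.* As competitors at the interior nodes, take the averages of $\mu_t$ over $|t-t_k|\le\tau/2$. By the convexity just noted, the entropy terms and interior kinetic terms have sum at most $(1+O(\tau))\mathcal A(\mu)$. The two end terms are bounded by a constant times the integral of $|\dot\mu|^2$ over intervals of length $2\tau$. Thus $\limsup\min\mathcal A_\tau\le\mathcal A(\mu)$.

The interpolations are therefore equicontinuous. The kinetic and entropy terms are separately lower semicontinuous along any uniformly convergent subsequence. Its limit must be $\mu$, and both terms must converge. ∎

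### 5.2 Proof of Theorem 1.6

*Proof.* **(i) implies (ii).** We use the flow interchange method of [MMS], applied to a discretized action as in [LS]. Put $a_\pm=c^2\tau^{-2}e^{\pm\tau/(2c^2)}$. For $0<k<q$, the measure $\nu_k$ minimizes
$$
\mathrm{Ent}+\tfrac12a_-d_W^2(\cdot,\nu_{k-1})+\tfrac12a_+d_W^2(\cdot,\nu_{k+1}).
$$
Compare it with $P_s\nu_k$, divide by $s$, and let $s\to0$. With $U_k=U(\nu_k)$, facts (a) and (b) give
$$
a_+(U_{k+1}-U_k)-a_-(U_k-U_{k-1})\le-\frac1NU_kI(\nu_k). \tag{9}
$$

In particular, the $U_k$ form a concave function of $\sigma(t_k)$, where $\sigma(t)=1-e^{-t/c^2}$. They lie between $\min(U_0,U_q)>0$ and $1$. Along a subsequence, their interpolations converge locally uniformly on $(0,T)$ to a function $\bar U$ that is concave in $\sigma$.

Lower semicontinuity gives $S\le-N\log\bar U$. By Lemma 5.1 the two sides have the same weighted integral, so they agree almost everywhere. Test (9) against a non-negative function and use Fatou's lemma. We obtain
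$$
c^2\bar U''+\bar U'\le-\frac1N\bar U\,I(\mu_t). \tag{10}
$$
Thus $I(\mu_t)$ is locally integrable. By (a), $S$ is locally absolutely continuous, and so $S=-N\log\bar U$ throughout $(0,T)$.

The function $\bar U$ lies above the chord, in the variable $\sigma$, joining the prescribed endpoint values. Together with lower semicontinuity of $S$, this gives continuity at $0$ and $T$. Finally, (10) is equivalent to
$$
S''+c^{-2}(S'-I)\ge\frac{(S')^2}N. \tag{11}
$$
Since $(S')^2/N\ge-2\alpha S'-N\alpha^2$, inequality (2) follows.

**(ii) implies (i).** Taking $\alpha=0$ shows that $e^{t/c^2}S'$ is non-decreasing, so $S'$ is locally bounded. Approximating $-S'/N$ in $L^2_{\mathrm{loc}}$ by continuous functions $\alpha$ gives (11). Hence $U(\mu_t)$ is concave in $\sigma$ on $[0,T]$.

Fix endpoints $\gamma_0,\gamma_1$ of finite entropy, and write $\gamma^T_r=\mu_{rT}$. Comparison with a geodesic of bounded entropy gives
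$$
\int_0^1|\dot\gamma^T_r|^2dr\le e^{T/c^2}\big(d_W^2(\gamma_0,\gamma_1)+CT^2\big).
$$
As $T\to0$, a subsequence therefore converges to a geodesic $\gamma$. Since $\sigma(rT)/\sigma(T)\to r$ and $U$ is upper semicontinuous,
$$
U(\gamma_r)\ge(1-r)U(\gamma_0)+rU(\gamma_1).
$$
Now (b) gives (i). ∎

## 6 Further remarks

**Remark 6.1.** Positive scalar curvature alone does not give monotonicity for all times. By (7), such monotonicity implies $H_n\ge0$ for heat kernels, and hence $\sup_yp_t(x,y)\ge(4\pi et)^{-n/2}$.

Take the product of a small round two-sphere with a tower of covers of a closed hyperbolic surface whose injectivity radii tend to infinity. These manifolds have $R>0$. Their heat kernels converge to that of $S^2\times\mathbb H^2$, which decays exponentially, so the bound eventually fails.

**Remark 6.2.** A closed manifold with $R\ge0$ admits either positive scalar curvature or a Ricci-flat metric [KW]. By Theorem 1.2 and (4), these are exactly the closed manifolds admitting a metric for which $W_n$ is monotone on a uniform short interval. We have not determined which closed manifolds admit a metric for which it is monotone for all times.

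**Remark 6.3.** Theorem 1.6 answers the question in [LL1, Section 8] on metric measure spaces only for compact spaces and for the variational sign. The opposite sign, which gives the damped compressible Euler equation, and the extension to super Ricci flows are not settled here.
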